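\documentclass[nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Shadows of binary black holes with boundaries of Hausdorff dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the shadow of a Majumdar--Papapetrou binary can have a boundary of Hausdorff dimension exactly two. This happens for any pair of masses and any off-axis observer once the separation is large enough. It also happens for a sufficiently light companion at any fixed separation that does not put it on the photon sphere of the primary. The set on which the photon rings accumulate then has dimension two as well. For an observer on the axis the dimension is always less than two.
\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves have established that black holes form binaries \cite{abbott}, and horizon-scale imaging has made the shadow an observable \cite{eht}. The edge of the shadow of a single Kerr black hole is a curve. For a binary the edge is fractal, and its dimension measures how the number of undecided pixels grows with resolution. The standard exact model for this question is the Majumdar--Papapetrou solution \cite{majumdar,papapetrou}.

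Images of this binary were computed in \cite{yumoto}. Chernov \cite{chernov} followed the shadows and photon rings numerically as the masses, separation and inclination vary. The analytic work mostly concerns rays in a plane containing both holes. Yurtsever \cite{yurtsever} traced their chaos to negative curvature, and Cornish and Gibbons \cite{cornish} described rays sent back and forth between the holes by glory scattering. A recent study of planar periodic rays is \cite{nanni}. Shipley and Dolan \cite{shipley} described the Cantor structure of slices of the shadow and found highly chaotic slices associated with stable photon orbits. Daza et al.\ \cite{daza} found numerically that the boundary can have the Wada property, meaning that it is shared by the two shadows and the sky. To our knowledge the dimension of the boundary has not been determined for any parameter values.

We show that it takes the largest possible value, two, for wide binaries of any mass ratio and for binaries with a light companion (Theorems \ref{wide} and \ref{light}). For wide binaries the Wada points alone have dimension two. The key fact is that the axial angular momentum of a photon is both a parameter of its dynamics and a coordinate on the screen, so a single image contains a whole family of area-preserving maps. We construct a homoclinic tangency in this family and apply a theorem of Gorodetski \cite{gorodetski}, which builds on work of Duarte \cite{duarte}. That theorem has been applied to three-body problems in \cite{gk,garrido}. Maximal dimension in nonhyperbolic scattering was predicted, on heuristic and numerical grounds, by Lau, Finn and Ott \cite{lau}.

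Units are chosen so that the gravitational constant and the speed of light equal one.

\section{Photon orbits of binary black holes}

This section sets up the ray equations and constructs the tangencies. Lemmas \ref{leg}--\ref{screen} are matching estimates, proved in the Appendix.

The metric is
\begin{equation}
ds^2=-\Omega^{-2}dt^2+\Omega^2\,d\bm x\cdot d\bm x,\qquad
\Omega=1+\frac{m_1}{r_1}+\frac{m_2}{r_2},
\end{equation}
where $r_1=|\bm x|$, $r_2=|\bm x-d\bm e|$ and $\bm e$ is the unit vector of the $z$ axis. The separation $d$ is called $2l$ in \cite{chernov}. With a suitable parameter, light rays of unit energy obey
\begin{equation}\label{ray}
\dot{\bm x}=\bm p,\qquad \dot{\bm p}=2\Omega^3\nabla\Omega,\qquad |\bm p|=\Omega^2 .
\end{equation}
The angular momentum $L=\bm e\cdot(\bm x\times\bm p)$ is conserved. Dividing by rotations about the axis gives, for each $L$, a three-dimensional \emph{reduced flow} whose Poincar\'e maps preserve area. The quotient is smooth, also at $L=0$, except for rays running along the axis. We write $\rho$ for the distance from the axis.

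Let $\mathcal B_1$ and $\mathcal B_2$ be the sets of rays captured by the two holes, and $\mathcal B_0$ the set of escaping rays. If $\bm x_j$ is the position of hole $j$, then
\begin{equation}
\tfrac12(r_j^2)^{\cdot\cdot}=\Omega^3\left[\Omega+2(\bm x-\bm x_j)\cdot\nabla\Omega\right].
\end{equation}
The bracket is negative in a small ball about hole $j$ and positive outside a large ball. A ray entering the small ball is therefore captured, and a ray leaving the large one escapes. Thus the three basins are open, and every other ray remains in a compact set. We call such a ray trapped. For large $d$ the small ball can be taken to be $r_j\le m_j/2$. For small $m_1$ the ball about hole 2 and the large ball can be chosen independently of $m_1$.

\emph{One black hole.} For $\Omega=1+m/r$ the motion is planar and $J=|\bm x\times\bm p|$ is conserved. With $\sigma=\ln(r/m)$ and orbital angle $\varphi$,
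\begin{equation}\label{orbit}
\left(\frac{d\sigma}{d\varphi}\right)^2=\frac{h^2}{J^2}-1,\qquad h=r\Omega^2=4m\cosh^2\frac\sigma2 .
\end{equation}
A ray from infinity with impact parameter $b=J<4m$ is captured. For $b>4m$ the substitution $h=b/\sin\chi$ shows that the position vector sweeps the angle
\begin{equation}\label{Theta}
\Theta=2\int_0^{\pi/2}\frac{d\chi}{\sqrt{1-\kappa\sin\chi}},\qquad \kappa=\frac{4m}{b}.
\end{equation}
This decreases from $\infty$ to $\pi$ as $b$ grows, with $d\Theta/db<0$. Write the inverse function as $b=m\Gamma(\Theta)$. As $\kappa\to1$, the first two $\kappa$-derivatives of (\ref{Theta}) are of exact orders $(1-\kappa)^{-1}$ and $(1-\kappa)^{-2}$. Hence
\begin{equation}\label{Gamma}
\Gamma'<0,\qquad\text{and}\qquad \Gamma\to4,\quad \Gamma'\to0,\quad\Gamma''\to0\quad\text{as }\Theta\to\infty .
\end{equation}
A ray with $\Theta=2\pi k$ returns in the direction it came from. This \emph{glory of order $k$} has $b=\gamma_km$, where $\gamma_k=\Gamma(2\pi k)$. In particular,
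\begin{equation}\label{order}
4<\gamma_2<\gamma_1 .
\end{equation}

The circular rays on the photon sphere $r=m$ have $J=4m$. Those with a given small $L$ are rotations of one another, so they form one periodic orbit $P_L$ of the reduced flow. Linearizing (\ref{orbit}) gives $d^2\sigma/d\varphi^2=\sigma/2$, so $P_L$ is hyperbolic with multipliers $e^{\pm\sqrt2\pi}$. Its stable and unstable manifolds $W^s$ and $W^u$ consist of the rays with $J=4m$ moving towards and away from the photon sphere.

We use the photon sphere of hole 1 when $d\to\infty$, and that of hole 2 when $m_1\to0$ with $d\ne m_2$. On compact sets not containing it, the other hole is then a smooth perturbation, with small parameter $1/d$ or $m_1$. By the stable manifold theorem, $P_L$ persists for $L$ in a fixed interval about zero. Compact pieces of $W^{s}$ and $W^u$ depend smoothly on $L$ and on the small parameter, as long as their rays avoid the perturbing hole. Near such a piece the union of the $W^{s,u}(P_L)$ over $L$ is therefore the zero set of a rotation-invariant function $G^{s,u}$, and
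\begin{equation}\label{G}
G^{s,u}\to J-4m\quad\text{in }C^2 .
\end{equation}
Here $J$ and $m$ refer to the hole that carries $P_L$. The differentials of $G^{s,u}$ and $L$ are independent.

Now consider a homoclinic ray, that is, one lying in both $W^u(P_L)$ and $W^s(P_L)$. Label the nearby rays of $W^u(P_L)$ by a coordinate $s$, and let $\Phi(s,L)$ be the value of $G^s$ on their return. The ray is a \emph{generic quadratic tangency} if
\begin{equation}\label{tang}
\Phi=\Phi_s=0,\qquad\Phi_{ss}\ne0,\qquad\Phi_L\ne0 .
\end{equation}
By implicit differentiation, this holds exactly when $d\Phi\ne0$ and $L$ has a nondegenerate critical point on the curve $\Phi=0$.

\emph{Wide binaries.} Let $\bm u,\bm w$ be vectors orthogonal to $\bm e$. The \emph{leg} $(\bm u,\bm w)$ is the ray that crosses the plane $z=d/2$, in a chosen direction, with transverse position $(\bm u+\bm w)/2$ and transverse momentum $(\bm w-\bm u)/d$. Put $a=|\bm u|$ and $c=|\bm w|$, and let $\theta$ be the angle from $\bm u$ to $\bm w$. Then $(a,c,\theta)$ are coordinates on legs modulo rotations, and we have the exact relation
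\begin{equation}\label{Lleg}
Ld=ac\sin\theta .
\end{equation}

\begin{lemma}\label{leg}
Let $(\bm u,\bm w)$ range over a bounded set, and fix a large $R$. Consider the state of the leg on the plane $z={\rm const}$ at distance $R$ from the hole it leaves. As $d\to\infty$ this state converges, with all derivatives in $(\bm u,\bm w)$, to that of the ray of this hole alone which leaves parallel to the axis with impact vector $\bm u$. The limiting transverse position is $\bm u+O(1/R)$. The same holds at the other hole, for the arriving ray with impact vector $\bm w$.
\end{lemma}

We join legs by glories, in the spirit of the collision chains of \cite{bolotin}.

\begin{proposition}\label{Twide}
Fix $m_1,m_2>0$, and let $P_L$ be the photon sphere orbit of hole 1. For all large $d$ it has a generic quadratic homoclinic tangency at a value
\begin{equation}
L_*=\big(4\gamma_2+o(1)\big)\frac{m_1m_2}{d}.
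\end{equation}
Moreover, $W^u(P_{L_*})$ meets $\mathcal B_1$ and $\mathcal B_2$.
\end{proposition}

\begin{proof}
We first describe how two legs are joined at hole $j$. Take an arriving leg $(a,c,\theta)$ and a departing leg $(a',c',\theta')$, with $c$ and $a'$ near $\gamma_km_j$. Follow the first around the hole and back to the plane of Lemma \ref{leg}, where $\rho\neq0$ because $R$ is large. The legs belong to one reduced ray exactly when they have the same $L$ and the same $(\rho,p_\rho)$ on this plane.

The passage around the hole takes a bounded time. By Lemma \ref{leg}, the two equations for $(\rho,p_\rho)$ therefore converge in $C^2$ as $d\to\infty$. In the limit both rays lie in planes through the axis. Such outgoing rays can be labelled by their impact parameter and their asymptotic angle with the axis, in place of $(\rho,p_\rho)$. In these labels the limiting equations are
\begin{equation}\label{glory}
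a'=c,\qquad \Theta(c)=2\pi k .
\end{equation}
They do not involve $\theta$ or $\theta'$. Their solution $c=a'=\gamma_km_j$ is nondegenerate because $d\Theta/db\ne0$.

Now take four legs $(a_n,c_n,\theta_n)$, running $1\to2\to1\to2\to1$, and a further unknown $\mu=Ld$. We impose twelve equations on these thirteen unknowns:
\begin{itemize}
\item $G^u=0$ at the start of leg 1 and $G^s=0$ at the end of leg 4;
\item the six equations for $(\rho,p_\rho)$ at the three junctions, with glories of orders $1,1,2$;
\item $a_nc_n\sin\theta_n=\mu$ for $n=1,\dots,4$.
\end{itemize}
By (\ref{G}) and (\ref{glory}), the limits of the first eight equations fix all $a_n$ and $c_n$ nondegenerately:
\begin{equation}
\begin{array}{c|cccc}
n&1&2&3&4\\ \hline
a_n&4m_1&\gamma_1m_2&\gamma_1m_1&\gamma_2m_2\\
c_n&\gamma_1m_2&\gamma_1m_1&\gamma_2m_2&4m_1\\
a_nc_n/(m_1m_2)&4\gamma_1&\gamma_1^2&\gamma_1\gamma_2&4\gamma_2
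\end{array}
\end{equation}
By (\ref{order}), the last product is strictly the smallest. For $\theta_4$ near $\pi/2$ the limiting system thus has a solution with
\begin{equation}\label{mu}
\mu=4\gamma_2m_1m_2\sin\theta_4,\qquad \theta_n=\arcsin\frac{\mu}{a_nc_n}\in\Big(0,\frac\pi2\Big)\quad(n\le3).
\end{equation}
Since $\cos\theta_n\ne0$ for $n\le3$, the Jacobian with respect to the twelve unknowns other than $\theta_4$ is invertible. For large $d$ the implicit function theorem gives a solution curve, parametrized by $\theta_4$ and $C^2$-close to (\ref{mu}). On this curve $\mu$ has a nondegenerate maximum $\mu_*\to4\gamma_2m_1m_2$.

The eleven equations other than $G^s=0$ say that leg 1 lies in $W^u(P_L)$ and that each later leg continues the previous one. They define the surface with coordinates $(s,L)$, and on this surface $G^s$ equals $\Phi$. The full system has rank twelve, so $d\Phi\ne0$. This proves (\ref{tang}) at $L_*=\mu_*/d$.

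The inner branch of $W^u$ enters the ball $r_1\le m_1/2$, so it meets $\mathcal B_1$. To reach $\mathcal B_2$, use only three legs and put $\mu=\mu_*$. Replace the final condition by $c_3=c$, where $c$ is a constant with $4\gamma_2m_2/\gamma_1<c<4m_2$. All three limiting products $a_nc_n$ exceed $4\gamma_2m_1m_2$. These nine equations in nine unknowns therefore have a nondegenerate limiting solution, which persists for large $d$. Its last leg is captured by hole 2, because $c<4m_2$.
\end{proof}

\emph{A light companion.} Fix $m_2$ and $d\ne m_2$, and put $\bm x=m_1\bm\xi$. On compact sets of $\bm\xi\ne0$,
\begin{equation}
\Omega=\Omega_*\Big(1+\frac{m}{|\bm\xi|}\Big)+O(m_1),\qquad \Omega_*=1+\frac{m_2}{d},\qquad m=\frac1{\Omega_*}.
\end{equation}
The limiting paths are those of a single hole of mass $m$. We label a ray entering a large sphere $|\bm\xi|={\rm const}$ by the asymptotic data of the limiting ray with the same position and direction there. These data are the unit vector $\bm\nu$ pointing to where it comes from, and its impact vector $b(\cos\psi\,\bm e_1+\sin\psi\,\bm e_2)$. Here the orthonormal vectors $\bm e_1,\bm e_2\perp\bm\nu$ are defined by $\bm e=\cos\vartheta\,\bm\nu+\sin\vartheta\,\bm e_1$, with $0<\vartheta<\pi$, and $\bm e_2=\bm e_1\times\bm\nu$. Modulo rotations the coordinates are $(\vartheta,b,\psi)$. As $m_1\to0$,
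\begin{equation}\label{Lsmall}
L/m_1\to\Omega_*^2\,b\sin\vartheta\sin\psi\quad\text{in }C^2 .
\end{equation}
For $b>4m$ the limiting ray leaves in a direction $\bm\nu'$ with
\begin{equation}\label{exit}
\bm e\cdot\bm\nu'=\cos\Theta\cos\vartheta+\sin\Theta\sin\vartheta\cos\psi .
\end{equation}

\begin{lemma}\label{near}
Let $b>4m$. As $m_1\to0$, the state of the ray at a small fixed distance after the encounter converges to that of the ray of hole 2 alone which leaves $\bm x=0$ in the direction $\bm\nu'$. The convergence is locally uniform in $(\vartheta,b,\psi)$, with all derivatives. Before the encounter the same holds for the ray arriving at $\bm x=0$ from the direction $\bm\nu$.
\end{lemma}

\begin{proposition}\label{Tlight}
Fix $m_2>0$ and $d\neq m_2$, and let $P_L$ be the photon sphere orbit of hole 2. For all small $m_1>0$ it has a generic quadratic homoclinic tangency at a nonzero value $L_*=O(m_1)$. Moreover, $W^u(P_{L_*})$ meets $\mathcal B_0$ and $\mathcal B_2$.
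\end{proposition}

\begin{proof}
A ray of hole 2 alone that leaves $\bm x=0$ at angle $\vartheta$ to $\bm e$ has $J=d\,\Omega_*^2\sin\vartheta$. It lies in $W^s(P_0)$ for exactly one angle $\vartheta_0$, which satisfies
\begin{equation}
\sin\vartheta_0=\frac{4m_2d}{(m_2+d)^2}<1 .
\end{equation}
The radius $r_2$ is strictly monotone along this ray, so it does not return to $\bm x=0$. By Lemma \ref{near} and (\ref{G}), the equations $G^u=G^s=0$ converge in $C^2$. Since $\cos\vartheta_0\neq0$, the limiting equations are, up to nonvanishing factors, $\vartheta=\vartheta_0$ and $\bm e\cdot\bm\nu'=\cos\vartheta_0$. By (\ref{exit}), the second becomes
\begin{equation}\label{factor}
\sin\frac\Theta2\left(\cos\frac\Theta2\,\sin\vartheta_0\cos\psi-\sin\frac\Theta2\,\cos\vartheta_0\right)=0 .
\end{equation}
The second factor has a simple zero in $\Theta$ at
\begin{equation}
\Theta_k(\psi)=2\pi k+2\arctan(\tan\vartheta_0\cos\psi).
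\end{equation}
On this curve the first factor vanishes only where $\cos\psi=0$. At all its other points the two limiting equations have independent differentials.

Along the curve, the limit (\ref{Lsmall}) is a positive constant times
\begin{equation}
f_k(\psi)=\Gamma(\Theta_k(\psi))\sin\psi .
\end{equation}
By (\ref{Gamma}), $f_k\to4\sin\psi$ in $C^2$ as $k\to\infty$. Fix $k$ so large that $f_k$ has a nondegenerate maximum near $\pi/2$. The maximum is not at $\pi/2$, because
\[
f_k'(\pi/2)=-2\tan\vartheta_0\,\Gamma'(2\pi k)\ne0 .
\]
It therefore lies on the regular part of the curve, and it persists for small $m_1$. This gives (\ref{tang}).

For $m_1=0$, the inner and outer branches of $W^u(P_0)$ contain rays that avoid $\bm x=0$. These are captured by hole 2 and escape, respectively. Both fates persist for small $m_1$ and $L$.
\end{proof}

\section{Shadows and photon rings of binary black holes}

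We now pass from the tangencies to the image. The observer is at infinity in the direction $\bm n$, at inclination $i$ to the axis. Choose an orthonormal basis $\bm e_\alpha,\bm e_\beta$ of the screen with $\bm e=\cos i\,\bm n+\sin i\,\bm e_\beta$. The point $(\alpha,\beta)$ labels the ray traced back from the observer with asymptotic direction $-\bm n$ and impact vector $\alpha\bm e_\alpha+\beta\bm e_\beta$. We orient $\bm e_\alpha$ so that this ray has
\begin{equation}\label{Lalpha}
L=\alpha\sin i .
\end{equation}
Let $S_j$ be the set of screen points whose rays lie in $\mathcal B_j$. The shadow is $S=S_1\cup S_2$, and $S_0$ is the visible sky. Then
\[
\partial S_0\cap\partial S_1\cap\partial S_2\subset\partial S_0\cap\partial S_2\subset\partial S ,
\]
and the first of these sets is the set of Wada points.

\begin{theorem}\label{wide}
Fix $m_1,m_2>0$ and $0<i_0<\pi/2$. For all sufficiently large $d$ and all $i\in[i_0,\pi-i_0]$,
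\begin{equation}
\dim_H\partial S=\dim_H(\partial S_0\cap\partial S_1\cap\partial S_2)=2 .
\end{equation}
This dimension is attained in every neighbourhood of a point
\begin{equation}\label{point}
\alpha_*=\big(4\gamma_2+o(1)\big)\frac{m_1m_2}{d\sin i},\qquad
\beta_*=4m_1-2m_2\cot\frac i2+o(1).
\end{equation}
\end{theorem}

\begin{theorem}\label{light}
Fix $m_2>0$, $d\ne m_2$ and $0<i<\pi$. For all sufficiently small $m_1>0$,
\begin{equation}
\dim_H\partial S=\dim_H(\partial S_0\cap\partial S_2)=2 .
\end{equation}
\end{theorem}

The proofs use the following published results. A basic set is a compact, transitive, locally maximal hyperbolic set.

\begin{enumerate}
\item[(a)] \emph{Gorodetski's theorem} (\cite{gorodetski}, Theorem 4(1) of arXiv:1007.1474). Let a $C^\infty$ family $f_L$ of area-preserving surface diffeomorphisms generically unfold, at $L_*$, a quadratic homoclinic tangency of a hyperbolic fixed point $P_L$. For every $\delta>0$ there is an open set $U$ of parameters, with $L_*$ in its closure, such that for $L\in U$ the map has a basic set $\Delta_L\ni P_L$ with $\dim_H\Delta_L>2-\delta$. The sets are constructed in a neighbourhood of the fixed point and the orbit of tangency. The result thus applies to Poincar\'e maps defined there, as in \cite{gk,garrido}.

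\item[(b)] \emph{Basic sets on surfaces} \cite{palis,mccluskey}. The dimension of a basic set of a smooth surface diffeomorphism is the sum of the dimensions of its local stable and unstable slices. The holonomy along stable leaves is Lipschitz. If the set contains a fixed point $P$, the points of $W^s(P)$ are dense in each unstable slice. By the inclination lemma, the iterates of an arc transverse to $W^s(P)$ accumulate in $C^1$ on every compact part of $W^u(P)$.

\item[(c)] \emph{Marstrand's inequality} (\cite{falconer}, Chapter 7). If a plane set meets every line $\alpha={\rm const}$, for $\alpha$ in an interval, in a set of dimension at least $t$, then it has dimension at least $1+t$.
\end{enumerate}

\begin{proposition}\label{crit}
Let $0<i<\pi$, and suppose that $P_L$ has a generic quadratic homoclinic tangency at $L_*\neq0$. Suppose that the screen line $\alpha=L_*/\sin i$ crosses $W^s(P_{L_*})$ transversally at a point $\bm b_*$. Suppose also that $W^u(P_{L_*})$ meets $\mathcal B_j$ for every $j$ in a set $I$ of at least two indices. Then $\bigcap_{j\in I}\partial S_j$ has dimension two in every neighbourhood of $\bm b_*$.
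\end{proposition}

\begin{proof}
Fix a neighbourhood $N$ of $\bm b_*$ and $\delta>0$. For all $L$ near $L_*$, the line $\alpha=L/\sin i$ still crosses $W^s(P_L)$ transversally inside $N$, and $W^u(P_L)$ still meets the open sets $\mathcal B_j$, $j\in I$. Apply (a) to the Poincar\'e map of the reduced flow on small discs transverse to $P_L$ and to the homoclinic ray. We obtain an interval of such $L$ on which $\dim_H\Delta_L>2-\delta$.

Fix $L$ in this interval. A stable slice has dimension at most one. By (b), the unstable slice $K$ of $\Delta_L$ in a small neighbourhood of $P_L$ therefore has dimension greater than $1-\delta$.

Take a segment of the screen line in $N$ through the crossing point. By the inclination lemma, a late image of part of this segment is $C^1$-close to $W^u_{\rm loc}(P_L)$. This image meets each local stable leaf through $K$ once, transversally. Let $K'$ be the corresponding subset of the segment. Holonomy gives a Lipschitz homeomorphism from $K'$ onto $K$, so $\dim_HK'>1-\delta$. By (b), transverse crossings of $W^s(P_L)$ are dense in $K'$.

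The images of any short segment about such a crossing accumulate on $W^u(P_L)$. The segment therefore contains points of every $S_j$, $j\in I$; this is the usual argument for Wada points \cite{kennedy}. The crossing itself is trapped, so it lies in every $\partial S_j$, $j\in I$. These boundaries are closed, and hence they all contain $K'$.

By (\ref{Lalpha}), the interval of $L$ is an interval of $\alpha$. Now (c) gives dimension at least $2-\delta$ in $N$. Since $\delta$ is arbitrary, the dimension is two.
\end{proof}

It remains to check that the observer sees the stable manifold.

\begin{lemma}\label{screen}
Let $(\alpha,\beta)$ range over a bounded set, let $i\in[i_0,\pi-i_0]$, and fix a large $R$. The state of the ray $(\alpha,\beta)$ on the plane $\bm x\cdot\bm n=R$ is analytic in $\alpha$, $\beta$ and $m_1$, including at $m_1=0$. As $d\to\infty$ it converges, uniformly and with all derivatives in $(\alpha,\beta)$, to that of the ray of hole 1 alone with direction $-\bm n$ and impact vector
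\[
\alpha\bm e_\alpha+\Big(\beta+2m_2\cot\frac i2\Big)\bm e_\beta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{wide}]
Take $P_L$ and $L_*$ from Proposition \ref{Twide}. By Lemma \ref{screen} and (\ref{G}), near the limit of the point (\ref{point}) the function $G^s$ on the screen converges in $C^1$ to
\[
\sqrt{\alpha^2+\big(\beta+2m_2\cot(i/2)\big)^2}-4m_1 .
\]
The lines $\alpha=\pm L_*/\sin i$ tend to $\alpha=0$, where this function has a simple zero at $\beta=4m_1-2m_2\cot(i/2)$. For large $d$ the two lines therefore cross $W^s(P_{\pm L_*})$ transversally. The crossing for $+L_*$ is the point (\ref{point}).

Reversing the ray at the crossing for $-L_*$ gives an escaping ray in $W^u(P_{L_*})$. Together with Proposition \ref{Twide}, this shows that $W^u(P_{L_*})$ meets all three basins. Apply Proposition \ref{crit} with $I=\{0,1,2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{light}]
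For $m_1=0$ the line $\alpha=0$ crosses $W^s(P_0)$ transversally at $\beta=d\sin i\pm4m_2$. The two rays are mirror images in the line through hole 2 parallel to $\bm n$, and each reaches $r_2=d$ at most once. If both passed through $\bm x=0$, that point would lie on the mirror line, which would force $\sin i=0$.

One of the rays therefore avoids $\bm x=0$. By Lemma \ref{screen} and (\ref{G}), its transverse crossing persists for small $m_1$ and $L$, and in particular for the value $L_*$ of Proposition \ref{Tlight}. Apply Proposition \ref{crit} with $I=\{0,2\}$.
\end{proof}

The theorems have two consequences for the image. First, each crossing used in Proposition \ref{crit} is a limit of escaping rays that follow $P_L$ for arbitrarily many turns. The set on which photon rings of increasing order accumulate therefore has dimension two.

Second, the lower box dimension of a set is at least its Hausdorff dimension. So for every $\eta>0$, the area within distance $\epsilon$ of $\partial S$ exceeds $\epsilon^\eta$ for all small $\epsilon$. The undecided part of the image shrinks more slowly than any power of the pixel size.

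The observer must be off the axis, as the following consequence of Yurtsever's curvature argument \cite{yurtsever} shows.

\begin{proposition}\label{axis}
For all $m_1,m_2,d>0$, an observer with $i=0$ or $i=\pi$ sees $\dim_H\partial S<2$.
\end{proposition}

\begin{proof}
Each ray lies in a plane through the axis and is a geodesic of $\Omega^4(dx^2+dz^2)$. Put $f_0=1$ and $f_j=m_j/r_j$. The functions $\ln f_j$ are harmonic in this plane, so the Gaussian curvature is
\begin{equation}
\mathcal K=-\frac{2\Delta\ln\Omega}{\Omega^{4}}=-\frac{2}{\Omega^{6}}\sum_{j<k}f_jf_k\left|\nabla\ln\frac{f_j}{f_k}\right|^2<0 .
\end{equation}
The planar rays trapped in both time directions thus form a compact, locally maximal hyperbolic set. Every trapped planar ray lies in the stable manifold of one of its finitely many basic sets.

None of these is an attractor, because the flow preserves volume on a connected noncompact manifold. Their topological pressure for minus the logarithm of the unstable Jacobian is then negative \cite{bowen}. By Bowen's dimension formula \cite{mccluskey}, their unstable slices have dimension less than one.

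The Jacobi field $Y$ of the parallel beam starts at infinity with $Y=1$ and $Y'=0$, and obeys $Y''=-\mathcal KY$. It increases, whereas stable Jacobi fields decay, so the beam is transverse to the stable leaves. The set $C$ of trapped impact parameters therefore has $\dim_HC<1$. Finally, $\partial S$ lies in the union of the circles with radii in $C$, which has dimension at most $1+\dim_HC$.
\end{proof}

\section{Conclusions}

The shadow boundary of a Majumdar--Papapetrou binary has Hausdorff dimension two for an off-axis observer, when the separation is large or the companion is light and off the photon sphere. The limit set of the photon rings has the same dimension. The effect comes from nonplanar rays, and it is absent from the axial image.

The thresholds on $d$ and $m_1$ are not explicit. The theorems do not cover close binaries with comparable masses, such as those imaged in \cite{chernov}. The dimension is also a limit of infinite resolution, and a measurement at finite resolution may give a smaller value.

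\section{Appendix}

Let $Z$ be a Cartesian coordinate that increases along a ray, and let $\bm Y$ and $\bm Q$ be the transverse parts of $\bm x$ and $\bm p$. Equations (\ref{ray}) become
\begin{equation}\label{parax}
\frac{d\bm Y}{dZ}=\frac{\bm Q}{p_Z},\qquad
\frac{d\bm Q}{dZ}=\bm F=\frac{2\Omega^3\nabla_{\bm Y}\Omega}{p_Z},\qquad
p_Z=(\Omega^4-\bm Q\cdot\bm Q)^{1/2}.
\end{equation}
We allow complex $\bm Y$ and $\bm Q$, using principal square roots. In each proof the solutions are holomorphic in their labels and uniformly bounded on a complex neighbourhood of the real labels. By Vitali's theorem, convergence for real labels then implies convergence of all derivatives. The constants in $O(\cdot)$ do not depend on $R$ or on the small parameter.

\begin{proof}[Proof of Lemma \ref{leg}]
By reflection and time reversal it suffices to treat a leg leaving hole 1. Take $Z=z$ and $|\bm u|,|\bm w|\le M$, and integrate from $Z=d/2$ down to $Z=R$. As long as $|\bm Y|\le2M$ and $|\bm Q|\le2M/Z$, we have $p_Z=1+O(1/Z)$ and $\bm F=O(Z^{-3})$. Integrating twice, and using $1/d\le1/Z$, gives
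\begin{equation}
\bm Q=\frac{\bm w-\bm u}{d}+O(Z^{-2}),\qquad
\bm Y=\bm u+\frac Zd(\bm w-\bm u)+O(Z^{-1}).
\end{equation}
The main terms are bounded by $M/Z$ and $M$. For large $R$ the assumed bounds are therefore never reached, and the estimates hold on all of $[R,d/2]$.

Every subsequential limit as $d\to\infty$ solves the equations of hole 1 alone, with $\bm Q=O(Z^{-2})$ and $\bm Y=\bm u+O(Z^{-1})$. For real $\bm u$ this ray has outgoing direction $\bm e$ and angular momentum $\bm u\times\bm e$. These data determine it uniquely, which proves convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{near}]
Fix a real value of the labels, and take the $Z$ axis along its direction $\bm\nu'$. In the region $|\bm Y|\le Z/4$, $|\bm Q|\le1/8$, $Rm_1\le Z\le Z_0$, with $R$ large and $Z_0$ small, we have
\[
\Omega=\Omega_*+O(Z+m_1/Z),\qquad |p_Z|>\tfrac12,\qquad \bm F=O(1+m_1/Z^2).
\]
Up to $Z=Rm_1$ the problem is a regular analytic perturbation in the variable $\bm\xi$. For large $R$, small $m_1$ and labels in a small complex neighbourhood, the ray thus reaches this plane with $|\bm Y|\le Z/8$ and $|\bm Q|\le1/16$. Afterwards $\bm Q$ changes by $O(Z_0+1/R)$, and $|d\bm Y/dZ|<1/4$. The ray therefore stays in the region up to $Z_0$.

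For $T\ge R$ and $Z\ge Tm_1$ the same bound on $\bm F$ gives
\begin{equation}
\bm Q(Z)=\bm Q(Tm_1)+O(Z+1/T).
\end{equation}
For real labels, let first $m_1\to0$ and then $T\to\infty$. The value $\bm Q(Tm_1)$ tends to the transverse part of $\Omega_*^2\bm\nu'$. Every subsequential limit therefore solves the equations of hole 2 alone, and tends to $\bm x=0$ with momentum $\Omega_*^2\bm\nu'$ as $Z\to0$. This determines it uniquely. Time reversal gives the statement before the encounter.
\end{proof}

\begin{proof}[Proof of Lemma \ref{screen}]
Take $Z=\bm x\cdot\bm n$, orient the ray towards the observer, and put $\bm b=\alpha\bm e_\alpha+\beta\bm e_\beta$. The ray solves
\begin{equation}\label{volt}
\bm Y(Z)=\bm b-\int_Z^\infty\frac{\bm Q}{p_Z}\,dZ',\qquad
\bm Q(Z)=-\int_Z^\infty\bm F\,dZ' .
\end{equation}
The distance $D=|Z\bm n-d\bm e|$ satisfies $D^2\ge(1-\cos i_0)(Z^2+d^2)$. The leading force from hole 2 is $\bm F_0=2m_2d\sin i\,\bm e_\beta/D^3$. On its own it would produce
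\begin{equation}
\bm Y_0=\bm b+g(Z/d)\,\bm e_\beta,\qquad
g(\zeta)=2m_2\sin i\int_\zeta^\infty\frac{(t-\zeta)\,dt}{(t^2-2t\cos i+1)^{3/2}} .
\end{equation}
The function $g$ is bounded and continuous, with $g(0)=2m_2\cot(i/2)$. Also $\bm Q_0=d\bm Y_0/dZ=O\big(d/(Z+d)^2\big)$.

Consider the unit ball about $(\bm Y_0,\bm Q_0)$ in the norm $\sup_{Z\ge R}\big(|\bm Y|+Z^{3/2}|\bm Q|\big)$. On this ball,
\[
\bm Q=O(Z^{-1}),\qquad p_Z=1+O(Z^{-1}),\qquad \bm F=\bm F_0+O(Z^{-3}).
\]
The derivatives of $\bm F$ in $\bm Y$ and $\bm Q$ are $O(Z^{-3})$. Those of $\bm Q/p_Z$ are $O(Z^{-3})$ and $O(1)$, respectively. Hence the right side of (\ref{volt}) moves the centre by $O(R^{-1/2})$ and has Lipschitz constant $O(R^{-1/2})$. For large $R$ it is a contraction of the ball, and its fixed point is holomorphic in $\bm b$ and $m_1$.

Substituting the fixed point back into (\ref{volt}) gives $\bm Q=\bm Q_0+O(Z^{-2})$ and $\bm Y=\bm Y_0+O(Z^{-1})$. As $d\to\infty$ at fixed $Z$, we have $\bm Q_0\to0$ and $\bm Y_0\to\bm b+g(0)\bm e_\beta$. The limit is now identified as in the proof of Lemma \ref{leg}. All the estimates are uniform for $i\in[i_0,\pi-i_0]$.
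\end{proof}

\end{document}
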